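\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\EXP{\mathbb{E}}
\def\BAN{\mathbb{B}}
\def\one{\mathbf{1}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cK{\mathcal{K}}
\def\fm{\mathfrak{m}}
\def\fg{\mathfrak{g}}
\def\Lip{\operatorname{Lip}}
\def\jx{\langle\xi\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp mixing rates for generalized $T,T^{-1}$ transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
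We determine the rate of mixing of generalized $T,T^{-1}$ transformations with an arbitrary $\R^d$ action in the fiber. For a hyperbolic base and a Diophantine cocycle of zero mean, correlations decay like $N^{-\gamma}$ if and only if the smoothed ergodic averages of the fiber converge in $L^2$ like $T^{-\gamma}$. Correlations of every order then decay at the same rate. This covers all nondegenerate cocycles of zero mean over Anosov diffeomorphisms of nilmanifolds. For general bases we characterize when the rate of the fiber passes to the skew product. Applications include a necessary and sufficient condition for the Central Limit Theorem and the universality of all superdiffusive limit laws.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The statistical properties of uniformly hyperbolic systems are well understood. Once a neutral direction is added, correlations may decay slowly and ergodic sums may have non Gaussian limits. One would like to know which features of the neutral dynamics are responsible.

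Generalized $T,T^{-1}$ transformations are a natural testing ground for this question. They include Kalikow's non Bernoulli K-system \cite{Kal82} and the random walks in random scenery of \cite{KS79,Bolt89}. Slowly mixing smooth examples appear in \cite{LB06}, and a systematic study of their mixing properties was made by Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN}.

The setting is as follows. A smooth map $f$ of a compact manifold $X$ preserves a probability measure $\mu$, a smooth $\R^d$ action $G$ on a compact manifold $Y$ preserves a probability measure $\nu$, and $\tau:X\to\R^d$ is smooth. We put
$$F(x,y)=(fx,G_{\tau(x)}y),\qquad \zeta=\mu\times\nu,\qquad \tau_N=\sum_{n=0}^{N-1}\tau\circ f^n,$$
and call $v=\mu(\tau)$ the drift.

Suppose that the averages of $G$ over cubes of side $T$ deviate from their limit by at most $T^{-\gamma}$ with high probability. In \cite[Theorem 6.3]{DDKN} it is shown that $F$ mixes with rate $N^{-\gamma/2+\delta}$, for every $\delta>0$, if $\tau_N$ admits an Edgeworth expansion. In \cite[Theorem 6.4]{DDKN} this is improved to $N^{-\gamma+\delta}$ under a \emph{double} Edgeworth expansion, a hypothesis for which no example was available \cite[\S8.3]{DDKN}. The rates of multiple mixing and the limit theorems in \cite{DDKN} and its sequels \cite{DDKN2,DDKN3} require multiple mixing of $G$. We obtain the following results.

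(1) The single expansion already gives the rate $N^{-\gamma}$, with no loss in the exponent, and the converse holds (Corollary \ref{CrEdge}). We also characterize the pairs $(f,\tau)$ which transfer the exponent $\gamma$ from every fiber to $F$ (Theorem \ref{ThShear}).

(2) Our main result, Theorem \ref{ThMain}, concerns hyperbolic bases. For zero drift and every $\gamma>0$, three properties are equivalent: the smoothed averages of $G$ converge with rate $T^{-\gamma}$; $F$ mixes with rate $N^{-\gamma}$; and $F$ mixes \emph{of all orders} with rate $N^{-\gamma}$. The fiber need not be even weakly mixing. The only further hypothesis is a Diophantine condition on $\tau$. It is necessary for the transfer of rates (Theorem \ref{ThDich}), and for Anosov diffeomorphisms of nilmanifolds it reduces to nondegeneracy.

(3) Over such a base, for every fiber, the ergodic sums of $F$ have the same limit laws at all scales larger than $\sqrt N$ as the sums along a Gaussian random walk on the orbits of $G$ (Theorem \ref{ThComp}). For zero drift, the Central Limit Theorem holds if and only if an explicit spectral integral converges (Theorem \ref{ThCLT}). For these bases this answers the question on degenerate variance in \cite[Remark 5.6]{DDKN} and confirms an expectation stated in \cite[\S1.1]{DDKN3}.

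The spectral decomposition of the fiber is a standard tool in the qualitative theory of such skew products, see \cite{LP12}. The closest quantitative work besides \cite{DDKN} is that of Giulietti, Hammerlindl and Ravotti \cite{GHR}. They bound global-local correlations of accessible $\R$-extensions by the mass of a spectral measure on $\{0<|\xi|<N^{-1/2+\eps}\}$, and we use the same division into low and high frequencies. High frequencies are treated by the method of Dolgopyat \cite{Dol98,Dol02}. The preprint \cite{Op26} proves that mixing implies mixing of all orders. That statement is qualitative, and we do not use it.

Section \ref{ScShear} deals with general bases. Section \ref{ScBack} collects what we need about hyperbolic bases, and Section \ref{ScHyp} contains the main theorem. Limit theorems are proved in Section \ref{ScCLT}. Section \ref{ScDev} discusses deviations of ergodic averages, examples and open questions. The appendices contain two proofs concerning the Diophantine condition.

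\section{Shearing and Mixing}\label{ScShear}

Observables are complex valued until Section \ref{ScCLT}, and $z^*$ is the conjugate of $z$. We write $\jx=1+|\xi|$. The constants $C,c>0$ and $\rho<1$ may change from line to line.

\begin{definition}
$F$ is \emph{mixing of order $s$ with rate $N^{-\gamma}$} if there are $K,C$ such that
$$\Big|\zeta\Big(\prod_{j=1}^sH_j\circ F^{n_j}\Big)-\prod_{j=1}^s\zeta(H_j)\Big|\le CN^{-\gamma}\prod_{j=1}^s\|H_j\|_{C^K}$$
whenever $n_{j+1}-n_j\ge N\geq1$ for all $j$. For $s=2$ we omit the order. The same terminology applies to $f$.
\end{definition}

Let $U_tB=B\circ G_t$ and let $U_t=\int e^{i\xi\cdot t}dE(\xi)$ be the spectral resolution on $L^2(\nu)$. For a Borel function $m$ on $\R^d$ we call $m(D)=\int m\,dE$ a \emph{multiplier}, and we put $E_r=\one_{\{|\xi|\le r\}}(D)$. The spectral measure of $B$ is $\sigma_B=\|E(\cdot)B\|_2^2$, and its support is the \emph{spectrum} of $B$. Let $|B|_k$ be the largest sup norm of the derivatives of $B$ of order at most $k$ along the action, and let
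$$[B]_\gamma=\sup_{r>0}r^{-\gamma}\|E_r(B-\nu(B))\|_2 .$$
Note that $[B^*]_\gamma=[B]_\gamma$. If $\nu(B)=0$, $[B]_\gamma<\infty$ and $\Phi\ge0$ is nonincreasing on $(0,\infty)$, then integration over the level sets of $\Phi$ gives
\begin{equation}\label{Layer}
\int\Phi(|\xi|)\,d\sigma_B(\xi)\le[B]_\gamma^2\int_0^\infty\Phi(r)\,d(r^{2\gamma}).
\end{equation}

\begin{definition}
$G$ is \emph{$\gamma$-ergodic} if $[B]_\gamma\le C\|B\|_{C^K}$ for some $K,C$ and all $B\in C^K(Y)$.
\end{definition}

This is a rate in the mean ergodic theorem, by the following classical fact (cf.\ \cite{Kac96}).

\begin{lemma}\label{LmAv}
Let $w\in L^1(\R^d)$ have integral one, and let $M_TB=\int w(t)U_{Tt}B\,dt$. If for some $K$ and all $B\in C^K(Y)$ we have $\|M_TB-\nu(B)\|_2=O(T^{-\gamma})$, then $G$ is $\gamma$-ergodic. The converse holds if $|\hat w(\xi)|\le C\jx^{-\gamma'}$ for some $\gamma'>\gamma$. In particular it holds for Schwartz functions $w$, and for averages over cubes if $\gamma<1$.
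\end{lemma}

\begin{proof}
If $\nu(B)=0$ then $\|M_TB\|_2^2=\int|\hat w(T\xi)|^2d\sigma_B$, where $\hat w(\xi)=\int w(t)e^{i\xi\cdot t}dt$. The first claim follows from the uniform boundedness principle, since $|\hat w|\ge1/2$ near $0$. The second follows from \eqref{Layer}.
\end{proof}

Given functions $A_1,A_2$ on $X$, let $\varphi_N(\xi)=\mu\big(A_1\,(A_2\circ f^N)\,e^{i\xi\cdot\tau_N}\big)$. Integrating first in $y$, we get
\begin{equation}\label{Basic}
\zeta\big(A_1B_1\cdot(A_2B_2)\circ F^N\big)=\nu\big(B_1\cdot\varphi_N(D)B_2\big).
\end{equation}

\begin{definition}
$(f,\tau)$ is \emph{$\gamma$-shearing} if there are $k,C$ such that for all $N\ge1$ and all $A_1,A_2\in C^k(X)$,
$$\int_0^1\Phi_N(r)\,d(r^{2\gamma})\le C\|A_1\|_{C^k}\|A_2\|_{C^k}N^{-\gamma},\quad\text{where}\quad\Phi_N(r)=\sup_{|\xi|\ge r}\jx^{-k}|\varphi_N(\xi)| .$$
\end{definition}

\begin{theorem}\label{ThShear}
$(f,\tau)$ is $\gamma$-shearing if and only if there are $k,C$ such that for every action $(Y,\nu,G)$, all $A_j\in C^k(X)$, all $B_j\in C^k(Y)$ of zero mean and all $N\ge1$,
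\begin{equation}\label{Univ}
\big|\zeta\big(A_1B_1\cdot(A_2B_2)\circ F^N\big)\big|\le CN^{-\gamma}\prod_{j=1,2}\|A_j\|_{C^k}\big(|B_j|_k+[B_j]_\gamma\big).
\end{equation}
\end{theorem}

\begin{proof}
Assume shearing. By the Cauchy--Schwarz inequality, the squared modulus of \eqref{Basic} is at most $\int|\varphi_N|d\sigma_{B_1^*}\int|\varphi_N|d\sigma_{B_2}$. By \eqref{Layer},
$$\int|\varphi_N|\,d\sigma_B\le2^k[B]_\gamma^2\int_0^1\Phi_N\,d(r^{2\gamma})+\Phi_N(1)\int\jx^kd\sigma_B .$$
Since $\Phi_N(1)\le\int_0^1\Phi_N\,d(r^{2\gamma})$, we obtain \eqref{Univ}.

Conversely, assume \eqref{Univ}, and define $\Phi_N$ with $2k$ in place of $k$. Fix $N,A_1,A_2$ and an integer $J$. For $0\le j\le J$ choose $\xi_j$ with $|\xi_j|\ge2^{-j-1}$ and $\langle\xi_j\rangle^{-2k}|\varphi_N(\xi_j)|\ge\frac12\Phi_N(2^{-j-1})$. Let $G$ act on $(\R/2\pi\Z)^{J+1}$ by $y_j\mapsto y_j+\xi_j\cdot t$. Put
$$B_1=\sum_jc_j\omega_je^{-iy_j},\qquad B_2=\sum_jc_je^{iy_j},\qquad c_j=2^{-\gamma j}\langle\xi_j\rangle^{-k},$$
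where $|\omega_j|=1$ and $\omega_j\varphi_N(\xi_j)\ge0$. Both functions satisfy $|B|_k+[B]_\gamma\le C(\gamma)$. The correlation \eqref{Basic} equals
$$\sum_jc_j^2|\varphi_N(\xi_j)|\ge\frac12\sum_{j=0}^J4^{-\gamma j}\Phi_N(2^{-j-1})\ge\frac12\int_{2^{-J-1}}^1\Phi_N\,d(r^{2\gamma}).$$
Apply \eqref{Univ} and let $J\to\infty$.
\end{proof}

\begin{definition}
$(f,\tau)$ is \emph{$\gamma$-Gaussian} if there are $k,C$ and a positive definite quadratic form $Q$ such that for all $N\ge1$, all $\xi$ and all $A_1,A_2$ with $\|A_j\|_{C^k}\le1$,
\begin{equation}\label{Gauss}
\big|\varphi_N(\xi)-\mu(A_1)\mu(A_2)e^{iN\xi\cdot v-NQ(\xi)/2}\big|\le C\big(N^{-1/4}e^{-NQ(\xi)/2}+\jx^kN^{-\gamma}\big).
\end{equation}
\end{definition}

In this case $\Phi_N(r)\le C(e^{-cNr^2}+N^{-\gamma})$, so $(f,\tau)$ is $\gamma$-shearing.

\begin{theorem}\label{ThDouble}
Suppose that $f$ is mixing with rate $N^{-\gamma}$.

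(a) If $(f,\tau)$ is $\gamma$-shearing and $G$ is $\gamma$-ergodic, then $F$ is mixing with rate $N^{-\gamma}$.

(b) Let $(f,\tau)$ be $\gamma$-Gaussian with $v=0$. Then for real $B\in C^k(Y)$ of zero mean,
\begin{equation}\label{Asymp}
\zeta(B\cdot B\circ F^N)=\big(1+O(N^{-1/4})\big)\int e^{-NQ/2}d\sigma_B+O(|B|_k^2N^{-\gamma}).
\end{equation}
Moreover, $F$ is mixing with rate $N^{-\gamma}$ if and only if $G$ is $\gamma$-ergodic.
\end{theorem}

\begin{proof}
By \cite[Lemma 3.3]{DDKN}, for each $k$ there is $K$ such that every $H\in C^K(X\times Y)$ equals $\sum_jA_j(x)B_j(y)$ with $\sum_j\|A_j\|_{C^k}\|B_j\|_{C^k}\le C\|H\|_{C^K}$. So in (a) it is enough to consider products. Split each function on $Y$ into its mean and a function of zero mean. The cross terms vanish, and the other two terms are bounded using the mixing of $f$ and \eqref{Univ}.

Formula \eqref{Asymp} follows from \eqref{Basic} and \eqref{Gauss}. If $F$ is mixing with rate $N^{-\gamma}$, it gives $\sigma_B(|\xi|\le N^{-1/2})\le CN^{-\gamma}\|B\|_{C^K}^2$ for all $N\ge N_0$, with $N_0$ independent of $B$. Thus $G$ is $\gamma$-ergodic. The other implication is (a).
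\end{proof}

The hypotheses on the base in \cite[Section 6]{DDKN} are the following.
\begin{itemize}
\item[(A1)] There are $k$ and a nondegenerate centered Gaussian density $\fg$ such that for $\|A_j\|_{C^k}\le1$ and $\phi\in C^k(\R^d)$ supported in a box $J$,
\begin{multline*}
\mu\big(A_1(A_2\circ f^N)\phi(\tau_N)\big)=\sum_{p=0}^{r_1}N^{-(d+p)/2}\int\phi(s)(P_p\fg)(s/\sqrt N)\,ds\\
+O\big(\|\phi\|_{C^k}\operatorname{Vol}(J)N^{-(d+r_1)/2}\big).
\end{multline*}
Here $P_0=\mu(A_1)\mu(A_2)$, and the $P_p$ are polynomials depending on $A_1,A_2$, with bounded degrees and coefficients. (In \cite{DDKN} the error is required to be $o(\cdot)$.)
\item[(A2)] $\mu(|\tau_N|>N^{1/2+\delta})=O(N^{-r_2})$ for each $\delta>0$.
\item[(A4)] $f$ is mixing with rate $N^{-r_4}$.
\end{itemize}
The double expansion (A1$'$) is the analogue of (A1) for three observables and the pair $(\tau_{N_1},\tau_{N_2})$, see \cite[Definition 6.2]{DDKN}.

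\begin{corollary}\label{CrEdge}
Assume (A2), (A4), and either (A1) or (A1$'$), with $r_1>2\gamma$ and $r_2,r_4\ge\gamma$. Then $F$ is mixing with rate $N^{-\gamma}$ if and only if $G$ is $\gamma$-ergodic.
\end{corollary}

\begin{proof}
(A2) forces $v=0$, so it suffices to check \eqref{Gauss}. Apply (A1) to $\phi(s)=e^{i\xi\cdot s}\psi(sN^{-1/2-\delta})$, where $\psi\in C_c^\infty$ equals $1$ on the unit ball. The left side is $\varphi_N(\xi)+O(N^{-r_2})$. The error is $O(\jx^kN^{d\delta-r_1/2})$, which is acceptable for small $\delta$. Removing $\psi$ from the main term changes it by less than any power of $N$ and turns it into
$$e^{-NQ(\xi)/2}\Big(P_0+\sum_{p\ge1}N^{-p/2}\tilde P_p(\sqrt N\xi)\Big),$$
where $\tilde P_p$ are polynomials. If $\sqrt N|\xi|\le\ln N$, the last sum is $O(N^{-1/4})$. Otherwise its product with $e^{-NQ/2}$ is $O(N^{-\gamma})$.

Under (A1$'$), take $N_1=N$, $N_2=2N$, the third observable equal to $1$, and the second test function equal to $\psi(csN^{-1/2-\delta})$ with $c$ small. After integration in the second variable the same computation applies, with an additional factor $N^{d\delta}$ in the error.
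\end{proof}

In \cite[Theorem 6.4]{DDKN} it is assumed that $\nu(|\int_{[0,T]^d}U_tB\,dt|>T^{d\beta})$ decays faster than any power of $T$ for smooth $B$ of zero mean. By Lemma \ref{LmAv}, $G$ is then $d(1-\beta)$-ergodic. Hence that theorem holds with $\delta=0$, and (A1) can replace (A1$'$) in it.

\section{Background}\label{ScBack}

\begin{definition}
The base is \emph{hyperbolic} if $f$ is a diffeomorphism and $\mu$ is the Gibbs measure of a H\"older potential on a topologically mixing basic set $\Omega$. In this case $\tau$ is \emph{nondegenerate} if, for every $\xi\ne0$, the function $\xi\cdot\tau$ is not cohomologous to a constant on $\Omega$. It is \emph{Diophantine} if there is $a\ge1$ such that for each $|\xi|\ge1$ there are $n\le a|\xi|^a$ and $p,q\in\Omega$ fixed by $f^n$ with
$$\big|e^{i\xi\cdot\tau_n(p)}-e^{i\xi\cdot\tau_n(q)}\big|\ge a^{-1}|\xi|^{-a}.$$
\end{definition}

Diophantine cocycles are nondegenerate. The following converse is proved in Appendix~\ref{ApAnosov}.

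\begin{proposition}\label{PrAnosov}
Let $f$ be a topologically mixing Anosov diffeomorphism such that $1$ is not an eigenvalue of $f^*$ on $H^1(X,\R)$. Then every nondegenerate $\tau$ is Diophantine.
\end{proposition}

By \cite{Man74}, an Anosov diffeomorphism of a torus or a nilmanifold is conjugate to a hyperbolic automorphism, so it satisfies these assumptions. For the rest of this section the base is hyperbolic and $\tau$ is Diophantine.

\subsection{Symbolic model}
There is a H\"older, bounded-to-one factor map $\pi$ from a mixing subshift of finite type onto $\Omega$, which is an isomorphism between a Gibbs measure and $\mu$ \cite{Bow70,Bow75}. We denote the shift and this measure again by $f$ and $\mu$. By Sinai's lemma \cite[Proposition 1.2]{PP90}, $\tau\circ\pi=\tau^++u\circ f-u$ with $u,\tau^+$ H\"older and $\tau^+$ \emph{one-sided}, that is, depending only on $(x_n)_{n\ge0}$. The map $(x,y)\mapsto(\pi x,G_{u(x)}y)$ conjugates the skew product defined by $\tau^+$ to $F$. When working in this model we write $\tau$ for $\tau^+$ and keep the names $F,\zeta$.

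The subshift carries the usual metric $d_\theta$, with $\theta<1$ close to $1$. We regard an observable as a map $x\mapsto H(x,\cdot)$ and write
$$\bar H(y)=\int H(x,y)\,d\mu(x).$$
For a function on $X\times Y$, this average is always taken in the original coordinates.

\begin{lemma}\label{LmRed}
Let $\|B\|_{(k)}$ stand either for $|B|_k$ or for $|B|_k+[B]_\gamma$. Suppose that $x\mapsto H(x,\cdot)$ is bounded by $1$ and $1$-Lipschitz on $X$ for the norm $\|\cdot\|_{(k+2)}$. Then in the symbolic model
$$H=\sum_{l\ge0}H_l\circ F^{-l},\qquad\sum_{l\ge0}\bar H_l=\bar H+|D|B',\qquad\|B'\|_2\le C,$$
where $H_l$ is one-sided, and its supremum and Lipschitz constant for $\|\cdot\|_{(k)}$ are at most $C\rho^l$. The constants do not depend on $G$. In particular $H^+=\sum_lH_l$ differs from $H$ by the coboundary of a bounded function.
\end{lemma}

\begin{proof}
The norms are $U_t$-invariant and satisfy $\|(U_t-1)B\|_{(k)}\le C|t|\|B\|_{(k+1)}$. Hence $H'(x)=U_{u(x)}H(\pi x)$ is $d_{\theta_0}$-Lipschitz for $\|\cdot\|_{(k+1)}$, where $\theta_0$ is chosen so that $\pi,u,\tau^+$ are Lipschitz. Let $H^{(l)}(x)$ be the value of $H'$ at the point obtained from $x$ by replacing the coordinates below $-l$ with an admissible past depending only on $x_{-l}$. Put $\Delta_0=H^{(0)}$, $\Delta_l=H^{(l)}-H^{(l-1)}$, and
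$$H_l(x)=(\Delta_l\circ F^l)(x)=U_{\tau_l(x)}\Delta_l(f^lx).$$
This function is one-sided and bounded by $C\theta_0^l$, and
$$\|H_l(x)-H_l(x')\|_{(k)}\le C\min\big(\theta_0^l,\theta_0^{-l}d_{\theta_0}(x,x')\big)\le C\theta_0^{l/2}d_{\theta_0}(x,x')^{1/4}.$$
So any $\theta\ge\theta_0^{1/4}$ will do. Finally,
$$\sum_l\bar H_l-\bar H=\int(U_{u(x)}-1)H(\pi x)\,d\mu+\sum_l\int(U_{\tau_l(x)}-1)\Delta_l(f^lx)\,d\mu,$$
and $U_t-1=|D|m_t(D)$ with $|m_t|\le|t|$.
\end{proof}

\subsection{Transfer operators}
Let $\BAN$ be the space of one-sided Lipschitz functions of $x$, with norm $\max(\|A\|_\infty,\Lip A)$. Let $L$ be the transfer operator of $\mu$. Then $L1=1$ and $\|L^nA-\mu(A)\|_\BAN\le C\rho^n\|A\|_\BAN$. Put $L_\xi A=L(e^{-i\xi\cdot\tau}A)$. Let $Q(\xi)$ be the asymptotic variance of $\xi\cdot\tau_N/\sqrt N$, which is positive definite by nondegeneracy, and let
$$\Lambda(\xi)=i\xi\cdot v+Q(\xi)/2 .$$

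\begin{proposition}\label{PrScalar}
There are $r_0\in(0,1/2)$ and $b>0$ with the following properties.

(a) In a neighborhood of $\{|\xi|\le2r_0\}$ we have $L_\xi^n=\lambda_\xi^n\Pi_\xi+N_\xi^n$ for $n\ge1$, with $\|N_\xi^n\|\le C\rho^n$. Here $\Pi_\xi$ is the rank one spectral projection onto an eigenfunction $h_\xi$ with $\mu(h_\xi)=1$, and all these objects are analytic in $\xi$. Moreover $\Pi_0A=\mu(A)$ and
$$\lambda_\xi=e^{-\Lambda(\xi)+O(|\xi|^3)},\qquad|\lambda_\xi|\le e^{-c|\xi|^2},\qquad|1-\lambda_\xi|\ge c\big(|\xi\cdot v|+|\xi|^2\big).$$

(b) If $|\xi|\ge r_0$ then $\|L_\xi^n\|\le C\jx\exp(-cn\jx^{-b})$.
\end{proposition}

Part (a) is standard perturbation theory \cite[Chapter 4]{PP90}; the last two inequalities follow from the expansion of $\lambda_\xi$. Part (b) is proved in Appendix \ref{ApDol}. We set $\lambda_\xi=0$ for $|\xi|>2r_0$, and fix a smooth even function $0\le\chi\le1$ equal to $1$ on $\{|\xi|\le r_0\}$ and supported in $\{|\xi|<2r_0\}$.

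The transfer operator of $F$ on one-sided functions is $\cL\Psi=L(U_{-\tau}\Psi)$ (for compact groups such operators are used in \cite{FMT03}). It is a contraction of $L^2(\zeta)$ and satisfies $\zeta(\Psi\cdot H\circ F)=\zeta(\cL\Psi\cdot H)$. Multipliers act on $L^2(\zeta)$ in the variable $y$, so spectral measures $\sigma_\Psi$ are defined there too. They commute with $\cL$ and with composition by $F$.

Let $\nn{\Psi}_k$ be the Lipschitz norm of the map $x\mapsto(1+|D|)^k\Psi(x)\in L^2(\nu)$. By the Leibniz rule, multiplication by a function which is bounded and Lipschitz for $|\cdot|_k$ is a bounded operator for $\nn{\cdot}_k$.

\begin{proposition}\label{PrVector}
There are operators $\Pi,\cK$, bounded for $\nn{\cdot}_0$ and commuting with multipliers, whose values have spectrum in $\{|\xi|\le2r_0\}$, such that:

(a) $\cL\Pi=\Pi\cL=\lambda(D)\Pi$;

(b) $\Pi\Psi=\chi(D)\bar\Psi+|D|\cK\Psi$ and $\nn{\Pi\Psi}_0\le C\|\overline{\Pi\Psi}\|_2$;

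(c) for each $M$ there is $k$ such that $\cR_n=\cL^n-\lambda(D)^n\Pi$ satisfies
$$\nn{\cR_n\Psi}_l\le C(1+n)^{-M}\nn{\Psi}_{l+k}\qquad(n,l\ge0).$$
\end{proposition}

\begin{proof}
We have $\nn{\Psi}_0=\sup_{\|B\|_2=1}\|\langle\Psi(\cdot),B\rangle\|_\BAN$. So a bounded operator $T$ on $\BAN$ extends to $L^2(\nu)$-valued functions, with the same norm, by the rule $\langle T\Psi,B\rangle=T\langle\Psi,B\rangle$. The extension commutes with multipliers. If $T(\xi)=\int\check T(t)e^{i\xi\cdot t}dt$ is a smooth compactly supported family of operators, put $T(D)=\int\check T(t)U_t\,dt$. Products of families correspond to products of operators. If the support lies in a ball of fixed radius, integration by parts gives
\begin{equation}\label{Calc}
\|T(D)\|\le\int\|\check T(t)\|\,dt\le C\max_{|\alpha|\le d+1}\sup_\xi\|\partial^\alpha T(\xi)\|.
\end{equation}
The family $L_\xi T(\xi)$ corresponds to $\cL T(D)$, because multiplication by $e^{-i\xi\cdot\tau(x)}$ translates a Fourier transform by $\tau(x)$. Inserting a scalar cutoff equal to $1$ on the support of $T$, we see that $T(\xi)L_\xi$ corresponds to $T(D)\cL$.

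Let $\Pi$ correspond to $\chi(\xi)\Pi_\xi$. Then (a) holds. We can write $\chi(\xi)(\Pi_\xi-\Pi_0)=\sum_j\xi_jK_j(\xi)$ with $K_j$ smooth and supported in the support of $\chi$. This gives the first part of (b), with $\cK=\sum_j(D_j/|D|)K_j(D)$. The second part follows from $\chi\Pi_\xi=(\tilde\chi h_\xi)\Pi_0(\chi\Pi_\xi)$, where $\tilde\chi$ is a cutoff equal to $1$ on the support of $\chi$.

For (c), let $R_n(\xi)=L_\xi^n-\chi\lambda_\xi^n\Pi_\xi$. For $n\ge1$ this equals $\chi N_\xi^n+(1-\chi)L_\xi^n$. A derivative of $L_\xi^n$ of order at most $d+1$ is a sum of $O(n^{d+1})$ products. Each product consists of at most $d+1$ derivatives of $L_\xi$, which have norm $O(\jx)$, and at most $d+2$ powers of $L_\xi$, one of which has exponent at least $n/(d+2)-1$. The same applies to $N_\xi$. So Proposition \ref{PrScalar} gives
$$\|\partial^\alpha R_n(\xi)\|\le C(1+n)^{-M}\jx^{k'},\qquad|\alpha|\le d+1,$$
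with $k'=k'(M)$. Take a smooth partition of unity $\psi(\xi-j)$, $j\in\Z^d$, with $\psi$ compactly supported, and apply \eqref{Calc} to each piece of $R_n$. The spectral projection of $\Psi$ to the support of the $j$-th piece has norm at most $C\langle j\rangle^{-k}\nn{\Psi}_k$. For $k=k'+d+1$ the sum over $j$ converges. This proves (c) for $l=0$, and the general case follows because $\cR_n$ commutes with multipliers.
\end{proof}

\section{Mixing rates for hyperbolic bases}\label{ScHyp}

\subsection{Results}

\begin{theorem}\label{ThDich}
For a hyperbolic base the following are equivalent:
(i) $\tau$ is Diophantine;
(ii) $(f,\tau)$ is $\gamma$-Gaussian for every $\gamma>0$;
(iii) $(f,\tau)$ is $\gamma$-shearing for some $\gamma>0$.
\end{theorem}

\begin{theorem}\label{ThMain}
Let the base be hyperbolic, let $\tau$ be Diophantine, and let $\gamma>0$. Consider the following properties:
\begin{itemize}
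\item[(a)] $G$ is $\gamma$-ergodic;
\item[(b)] $F$ is mixing of every order with rate $N^{-\gamma}$;
\item[(c)] $F$ is mixing with rate $N^{-\gamma}$.
\end{itemize}
If $v=0$, they are equivalent. For arbitrary $v$, (a) implies (b), and (c) implies that $G$ is $\gamma'$-ergodic for some $\gamma'>0$.
\end{theorem}

\subsection{Double mixing}
\begin{proof}[Proof of Theorem \ref{ThDich}]
(i)$\Rightarrow$(ii). Let $\|A_j\|_{C^1}\le1$. Apply Lemma \ref{LmRed} to the circle action $G_ty=y+\xi\cdot t$ and the observables $A_1e^{-iy}$ and $A_2e^{iy}$, whose correlation is $\varphi_N(\xi)$. The pieces have the form $A_{1,l}e^{-iy}$ and $A_{2,l}e^{iy}$, where $\|A_{j,l}\|_\BAN\le C\jx^2\rho^l$ and $\sum_l\mu(A_{j,l})=\mu(A_j)+O(|\xi|)$ for $|\xi|\le1$. Thus for large $N$
$$\varphi_N(\xi)=\sum_{l,l'\le\ln^2N}\mu\big(A_{2,l'}\,L_{-\xi}^{N+l-l'}A_{1,l}\big)+O(\jx^4N^{-\gamma}).$$
If $|\xi|\ge N^{-1/2}\ln N$, Proposition \ref{PrScalar} shows that both terms on the left of \eqref{Gauss} are $O(\jx^kN^{-\gamma})$ for some $k=k(\gamma)$. For smaller $\xi$ it gives
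$$L_{-\xi}^{N+l-l'}=e^{iN\xi\cdot v-NQ(\xi)/2}\big(\Pi_0+O(N^{-1/2}\ln^3N)\big)+O(\rho^{N/2}),$$
and \eqref{Gauss} follows by summation.

(ii)$\Rightarrow$(iii) was noted after \eqref{Gauss}.

(iii)$\Rightarrow$(i). Let $|\xi|\ge1$ and $\delta=c_0/|\xi|$, with $c_0$ small. Some ball of radius $\delta$ in $X$ has measure at least $c\delta^{\dim X}$. Let $A_1=A_2=A\ge0$ equal $1$ on this ball and vanish outside the doubled ball, with $\|A\|_{C^k}\le C\delta^{-k}$. Since $f$ mixes exponentially, $\mu(A\cdot A\circ f^N)\ge\mu(A)^2/2$ for $N\ge C|\xi|$.

If $x\in\Omega$ and $A(x)A(f^Nx)\ne0$, the Anosov closing lemma \cite{KH} provides $p=f^Np\in\Omega$ with $|\xi\cdot(\tau_N(x)-\tau_N(p))|\le C|\xi|\delta\le1/4$. Suppose that all the numbers $e^{i\xi\cdot\tau_N(p)}$ with $p=f^Np\in\Omega$ lie within $1/4$ of each other. Then all the relevant values of $e^{i\xi\cdot\tau_N(x)}$ lie within $1/2$ of one point of the unit circle, so
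$$c\delta^{2\dim X}\le\mu(A)^2/4\le|\varphi_N(\xi)|\le\jx^k\Phi_N(1)\le C\jx^k\delta^{-2k}N^{-\gamma}.$$
This fails for $N=\lfloor a|\xi|^a\rfloor$ if $a$ is large, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}: consequences of (c)]
If $v=0$, then (c) implies (a) by Theorems \ref{ThDich} and \ref{ThDouble}(b). For general $v$, let $2\gamma'<\min(\gamma,1)$ and $\nu(B)=0$. Since $\cos1>1/2$, property (c) gives
\begin{multline*}
\frac14\sigma_B\Big(|\xi|\le\frac1{N\|\tau\|_\infty}\Big)\le\int\mu\Big(\Big|\frac1N\sum_{n<N}e^{i\xi\cdot\tau_n}\Big|^2\Big)d\sigma_B\\
=\Big\|\frac1N\sum_{n<N}B\circ F^n\Big\|_2^2\le CN^{-2\gamma'}\|B\|_{C^K}^2 .
\end{multline*}
Hence $G$ is $\gamma'$-ergodic.
\end{proof}

\subsection{Multiple mixing}
A product of translates of smooth functions need not have good ergodic averages. We therefore use $\gamma$-ergodicity only for the two outermost observables which depend on $y$. Each of them contributes a factor $N^{-\gamma/2}$.

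\begin{proof}[Proof of Theorem \ref{ThMain}: (a) implies (b)]
Fix $s$, and let $k$ be large in terms of $s$ and $\gamma$. Apply Lemma \ref{LmRed}, with the norms $|\cdot|_k+[\cdot]_\gamma$, to each of the $s$ observables. This is possible by (a) if $K$ is large. The terms in which some index $l$ exceeds $N/2$ contribute $O(\rho^{N/2})$, both to the correlation and to the product of the means. We may thus assume that the $H_j$ are one-sided, of Lipschitz norm at most $1$ for $|\cdot|_k+[\cdot]_\gamma$, and that $m_j=n_{j+1}-n_j\ge N/2\geq 2$.

By multilinearity we may also assume that each $H_j$ either depends only on $x$, or is \emph{centered}, meaning that $\nu(H_j(x,\cdot))=0$ for all $x$. If no $H_j$ is centered, the claim follows from $L^m=\Pi_0+O(\rho^m)$. Otherwise the product of the means is zero. If exactly one $H_j$ is centered, the correlation is zero as well.

In the remaining case, let $i<i'$ be the first and the last centered index. Put $\Psi_1=H_1$ and $\Psi_{j+1}=H_{j+1}\cL^{m_j}\Psi_j$. The correlation equals
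$$\zeta\big(A'H_{i'}\,\cL^{m_{i'-1}}\Psi_{i'-1}\big),\qquad A'=\prod_{j>i'}H_j\circ f^{n_j-n_{i'}},$$
where $A'$ depends only on $x$ and $|A'|\le1$. Also $\Psi_i=AH_i$ with $\|A\|_\BAN\le C$.

By \eqref{Layer}, for $B$ of zero mean and $m\ge1$,
\begin{equation}\label{Half}
\big\||\lambda|^m(D)B\big\|_2\le\Big(\int e^{-2cm|\xi|^2}d\sigma_B\Big)^{1/2}\le Cm^{-\gamma/2}[B]_\gamma .
\end{equation}
We have $\cL^m\Psi_i=\Pi\lambda(D)^m\Psi_i+\cR_m\Psi_i$. Apply \eqref{Half} to $\Psi_i(x)$ and to $\Psi_i(x)-\Psi_i(x')$. With $k_0$ given by Proposition \ref{PrVector}(c) for $M=\gamma/2$, we obtain
\begin{equation}\label{First}
\nn{\cL^m\Psi_i}_{k-k_0}\le Cm^{-\gamma/2}.
\end{equation}
Next, for any $\Psi$,
$$\zeta\big(A'H_{i'}\lambda(D)^m\Pi\Psi\big)=\int A'(x)\big\langle(\Pi\Psi)(x),\lambda^*(D)^mH_{i'}(x)^*\big\rangle\,d\mu(x).$$
So \eqref{Half} and Proposition \ref{PrVector}(c) give
\begin{equation}\label{Last}
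\big|\zeta(A'H_{i'}\cL^m\Psi)\big|\le Cm^{-\gamma/2}\nn{\Psi}_{k_0}.
\end{equation}
Take $m=\lfloor N/4\rfloor$. Use \eqref{First} for the first $m$ iterates after time $n_i$, and \eqref{Last} for the last $m$ iterates before time $n_{i'}$. In between there are at most $s$ multiplications, which are bounded for each $\nn{\cdot}_l$ with $l\le k$, and at most $s$ powers of $\cL$, which satisfy $\nn{\cL^n\Psi}_l\le C\nn{\Psi}_{l+k_0}$ uniformly in $n$. If $k\ge(s+2)k_0$, the correlation is therefore $O(N^{-\gamma})$.
\end{proof}

\section{Central Limit Theorem}\label{ScCLT}

\subsection{Results}
In this section the base is hyperbolic, $\tau$ is Diophantine, and $H\in C^K(X\times Y)$ is real, with $K$ large in terms of $(f,\mu,\tau)$. Let $W_n$ be a random walk in $\R^d$ with $W_0=0$ and Gaussian steps of mean $v$ and covariance form $Q$. Let $y$ have law $\nu$ and be independent of the walk. Put
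$$S_N(H)=\sum_{n=0}^{N-1}H\circ F^n,\qquad Z_N(B)=\sum_{n=0}^{N-1}B(G_{W_n}y).$$

\begin{theorem}\label{ThComp}
For every action $G$ there is $C$ such that for all $N_1,\dots,N_J\le N$ and all real $\eps_1,\dots,\eps_J$,
$$\Big|\zeta\Big(e^{i\sum_j\eps_jS_{N_j}(H)}\Big)-\EXP\Big(e^{i\sum_j\eps_jZ_{N_j}(\bar H)}\Big)\Big|\le C\|H\|_{C^K}\sqrt N\sum_j|\eps_j| .$$
Consequently, if $a_N/\sqrt N\to\infty$, the finite dimensional distributions of $S_{\lfloor Nt\rfloor}(H)/a_N$ converge if and only if those of $Z_{\lfloor Nt\rfloor}(\bar H)/a_N$ do, and the limits agree.
\end{theorem}

The scale $\sqrt N$ cannot be lowered, as observables depending only on $x$ show.

\begin{theorem}\label{ThCLT}
Let $G$ be ergodic, let $\zeta(H)=0$, and put
$$I(H)=\int\frac{d\sigma_{\bar H}(\xi)}{|\xi\cdot v|+|\xi|^2}.$$

(a) If $I(H)<\infty$, then $\varsigma^2=\lim\zeta(S_N(H)^2)/N$ exists and is finite, and $S_N(H)/\sqrt N$ converges in law to the centered normal distribution with variance $\varsigma^2$.

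(b) If $v=0$ and $I(H)=\infty$, then $S_N(H)/\sqrt N$ is not tight.

(c) If $G$ is $\gamma$-ergodic with $\gamma>1$, then $I(H)<\infty$ for all sufficiently smooth $H$ of zero mean. For such $H$, $\varsigma=0$ if and only if $H$ is an $L^2(\zeta)$ coboundary.
\end{theorem}

For Markov chains, $I(H)<\infty$ corresponds to the condition of Gordin--Lif\v sic \cite{GL81} and Kipnis--Varadhan \cite{KV86}, and the proof of (a) adapts their martingale approximation. Random walks of commuting maps are treated in \cite{CC17}. For reversible Markov chains, converse results in the spirit of (b) are obtained in \cite{BRZ}. Here Theorem \ref{ThComp} reduces (b) to the reversible chain $G_{W_n}y$, for which we give a direct argument.

\subsection{Variance estimates}
For one-sided $w\in L^2(\zeta)$ put $\fm(w)=w-(\cL w)\circ F$. Then
\begin{equation}\label{Mart}
\begin{gathered}
\cL\fm(w)=0,\qquad\|\fm(w)\|_2^2=\|w\|_2^2-\|\cL w\|_2^2,\\
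(1-\cL)w=\fm(w)+(\cL w)\circ F-\cL w .
\end{gathered}
\end{equation}
The functions $\fm(w)\circ F^n$ are reverse martingale differences, so $\|S_N((1-\cL)w)\|_2\le3\sqrt N\|w\|_2$.

Let $k$ be given by Proposition \ref{PrVector}(c) for $M=2$, and let $V$ be one-sided with $\nn{V}_k<\infty$. Since $\cL\cR_n=\cR_{n+1}$,
\begin{equation}\label{Deco}
V=(1-\cL)w+\Psi,\quad\text{where}\quad w=\sum_{n\ge0}\cR_nV,\quad\Psi=\Pi V,\quad\|w\|_2\le C\nn{V}_k .
\end{equation}
We have $\langle\Psi,\Psi\circ F^n\rangle=\int\lambda^nd\sigma_\Psi$. Summing geometric series, and then using Proposition \ref{PrVector}(b), we get
\begin{equation}\label{Var}
\|S_N(\Psi)\|_2^2\le4N\int\frac{d\sigma_\Psi}{|1-\lambda|},\qquad d\sigma_\Psi\le2\,d\sigma_{\bar V}+2|\xi|^2d\sigma_{\cK V}.
\end{equation}
Therefore
\begin{equation}\label{Var2}
\|S_N(V)\|_2^2\le CN\big(\nn{V}_k^2+I(V)\big).
\end{equation}

The transition operator of the walk is $P=\EXP(U_{W_1})$, and its adjoint is $P^*=e^{-\Lambda(D)}$. Put $\omega=(1-e^{-Q})^{1/2}$, which is comparable to $\min(1,|\xi|)$. Then
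\begin{equation}\label{Energy}
\|z\|_2^2-\|Pz\|_2^2=\|\omega(D)z\|_2^2,\qquad\EXP|Z_N(B)|^2\le CN\int\omega^{-2}d\sigma_B,
\end{equation}
where the second estimate is proved as in \eqref{Var}.

\subsection{Proof of Theorem \ref{ThComp}}
Let $\|H\|_{C^K}=1$ and $\eps=\sum_j|\eps_j|$. We may assume that $\eps\sqrt N$ is small, since otherwise the bound is trivial. In particular $N\eps^2\le\eps\sqrt N$. Error terms are measured in $L^2$.

\smallskip\emph{Step 1: reduction to a function of $y$ with small spectrum.}
Let $B=\chi(6D)\bar H$. It is real and bounded, being a convolution of $\bar H$ along $G$ with a real integrable kernel. Its spectrum lies in $\{|\xi|\le r_0/3\}$. By Lemma \ref{LmRed}, the average of $H^+-B$ over $x$ is $|D|B'+(1-\chi(6D))\bar H$, so $I(H^+-B)\le C$. By \eqref{Var2} and \eqref{Energy}, the differences $S_N(H)-S_N(B)$ (in the symbolic model) and $Z_N(\bar H)-Z_N(B)$ are $O(\sqrt N)$. Put $t_n=\sum_{j:N_j>n}\eps_j$ and $e_n=e^{it_nB}$, so that $|t_n|\le\eps$. It remains to prove that
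\begin{equation}\label{Goal}
\zeta\Big(\prod_{n<N}e_n\circ F^n\Big)=\EXP\Big(\prod_{n<N}e_n(G_{W_n}y)\Big)+O(\eps\sqrt N).
\end{equation}

\smallskip\emph{Step 2: removal of high frequencies.}
The left side of \eqref{Goal} is $\zeta(\Theta_N)$, where $\Theta_0=1$ and $\Theta_{n+1}=\cL(e_n\Theta_n)$. Consider instead
$$\Psi_0=1,\qquad\Psi_{n+1}=\cL E_{r_0}(e_n\Psi_n)=\cL(\Psi_n+g_n),\qquad g_n=E_{r_0}\big((e_n-1)\Psi_n\big).$$
Then $\|\Psi_n\|_2\le1$ and $\nn{g_n}_k\le C\eps\nn{\Psi_n}_0$. Since $\cL1=\Pi1=1$,
\begin{equation}\label{Duh}
\Pi\Psi_n=1+\sum_{j<n}\lambda(D)^{n-j}\Pi g_j,\qquad\Psi_n-\Pi\Psi_n=\sum_{j<n}\cR_{n-j}g_j .
\end{equation}
Thus $\nn{\Psi_n-\Pi\Psi_n}_0\le C\eps\max_{j<n}\nn{\Psi_j}_0$. Put $a_n=\overline{\Pi\Psi_n}$. Proposition \ref{PrVector}(b) gives
$$\nn{\Pi\Psi_n}_0\le C\|a_n\|_2\le C\big(1+\nn{\Psi_n-\Pi\Psi_n}_0\big).$$
As $\eps$ is small, induction shows that $\nn{\Psi_n}_0\le C$ for all $n$. Using \eqref{Duh} again, and the fact that $|\lambda_\xi|\le e^{-cr_0^2/9}$ for $|\xi|>r_0/3$, we obtain
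\begin{equation}\label{Small}
\nn{g_n}_0\le C\eps,\qquad\bar\Psi_n=a_n+O(\eps),\qquad(1-E_{r_0/3})\Psi_n=O(\eps).
\end{equation}
Spectra add under multiplication, so $B\cdot E_{r_0/3}\Psi_n$ has spectrum in $\{|\xi|\le r_0\}$. Hence
$$(1-E_{r_0})(e_n\Psi_n)=it_n(1-E_{r_0})(B\Psi_n)+O(\eps^2)=O(\eps^2).$$
Since $\Psi\mapsto\cL(e_n\Psi)$ is a contraction, $\Theta_N-\Psi_N=O(N\eps^2)$. So the left side of \eqref{Goal} equals $\nu(a_N)+O(\eps\sqrt N)$.

\smallskip\emph{Step 3: $a_n$ almost solves the equation of the walk.}
By \eqref{Duh}, $a_{n+1}=\lambda(D)(a_n+c_n)$ with $c_n=\overline{\Pi g_n}=O(\eps)$. By Proposition \ref{PrVector}(b) and \eqref{Small},
$$c_n=E_{r_0}\big((e_n-1)a_n\big)+|D|\overline{\cK g_n}+O(\eps^2).$$
Consequently
\begin{multline*}
a_{n+1}-P^*(e_na_n)=(\lambda(D)-P^*)a_n+(\lambda(D)E_{r_0}-P^*)\big((e_n-1)a_n\big)\\
+\lambda(D)|D|\overline{\cK g_n}+O(\eps^2).
\end{multline*}
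On $\{|\xi|\le r_0\}$, which contains the spectrum of $a_n$, we have $|\lambda-e^{-\Lambda}|\le C\omega|\xi|^2$. The other two multipliers are bounded by $C\omega$ everywhere. So
\begin{equation}\label{Almost}
a_{n+1}=P^*(e_na_n)+\omega(D)b_n+O(\eps^2),\qquad\|b_n\|_2\le C\big(\eps+\||D|^2a_n\|_2\big).
\end{equation}
Now $|D|^2a_n=\sum_{j<n}m_{n-j}(D)c_j$, where $m_l=|\xi|^2\lambda^l$ and $\sum_{l\ge1}|m_l|\le C$. The Cauchy--Schwarz inequality gives $\||D|^2a_n\|_2^2\le C\sum_{j<n}\int|m_{n-j}|\,d\sigma_{c_j}$. Summing over $n$, we conclude that
\begin{equation}\label{SumB}
\sum_{n<N}\|b_n\|_2^2\le CN\eps^2 .
\end{equation}

\smallskip\emph{Step 4: duality.}
Define $z_N=1$ and $z_n=e_n^*Pz_{n+1}$. Then $|z_n|\le1$, and $\langle a_0,z_0\rangle=\nu(z_0^*)$ is the expectation in \eqref{Goal}. Since $|e_n|=1$, the identity in \eqref{Energy} telescopes to $\sum_{n<N}\|\omega(D)z_{n+1}\|_2^2\le1$. By \eqref{Almost},
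$$\langle a_{n+1},z_{n+1}\rangle-\langle a_n,z_n\rangle=\langle b_n,\omega(D)z_{n+1}\rangle+O(\eps^2).$$
Sum over $n$, and apply the Cauchy--Schwarz inequality and \eqref{SumB}. We get $\nu(a_N)-\nu(z_0^*)=O(\eps\sqrt N)$, which proves \eqref{Goal}. \qed

\subsection{Proof of Theorem \ref{ThCLT}}
By \eqref{Gauss}, $\varphi_N(\xi)\to0$ for each $\xi\ne0$. Since $G$ is ergodic, \eqref{Basic} and dominated convergence show that $F$ is mixing.

(a) Apply \eqref{Deco} to $V=H^+$. By Lemma \ref{LmRed}, $I(V)<\infty$, and so $\int|1-\lambda|^{-1}d\sigma_\Psi<\infty$ by \eqref{Var}. For $\delta>0$ put
$$w^\delta=(1-\lambda(D))^{-1}(1-E_\delta)\Psi,\qquad m^\delta=\fm(w+w^\delta).$$
These functions are real, because $\chi$ is even and $L_{-\xi}A^*=(L_\xi A)^*$. We have $V-E_\delta\Psi=(1-\cL)(w+w^\delta)$, which differs from $m^\delta$ by an $L^2$ coboundary. By the CLT for stationary ergodic reverse martingale differences (see \cite{Gor69}), $S_N(V-E_\delta\Psi)/\sqrt N$ converges to the centered normal law with variance $\|m^\delta\|_2^2$, and its $L^2$ norm converges to $\|m^\delta\|_2$. By \eqref{Var} applied to $E_\delta V$, we have $\sup_N\|S_N(E_\delta\Psi)\|_2/\sqrt N\to0$ as $\delta\to0$. This proves (a), with $\varsigma=\lim_{\delta\to0}\|m^\delta\|_2$.

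(b) Suppose that $S_N(H)/\sqrt N$ is tight. Put $B=\bar H$ and $\eps=c_0/\sqrt N$, and define $z_0=1$, $z_{n+1}=e^{i\eps B}Pz_n$. Then $\nu(z_n)=\EXP(e^{i\eps Z_n(B)})$. By tightness and Theorem \ref{ThComp}, we can fix $c_0\in(0,1)$ so that $\operatorname{Re}\nu(z_n)\ge1/2$ for all $N$ and all $n\le N$.

Let $\hat z_N=N^{-1}\sum_{n<N}z_n$. By \eqref{Energy} and convexity, $\|\omega(D)\hat z_N\|_2^2\le1/N$. Hence a weak limit point of $\hat z_N$ is $G$-invariant, and so it is a constant $\kappa$ with $|\kappa|\ge1/2$. Averaging the relations $e^{-i\eps B}z_{n+1}=Pz_n$ gives
$$i\eps B\hat z_N=(1-P)\hat z_N+O(1/N).$$
Since $v=0$, we have $0\le1-P\le\omega(D)^2$. So for each $g\in L^2(\nu)$,
$$|\langle B\hat z_N,g\rangle|\le c_0^{-1}\|\omega(D)g\|_2+O(N^{-1/2}).$$
In the limit, $|\langle B,g\rangle|\le2c_0^{-1}\|\omega(D)g\|_2$. Take $g=\omega(D)^{-2}(1-E_\delta)B$ and let $\delta\to0$. As $\sigma_B(\{0\})=0$, we obtain $\int\omega^{-2}d\sigma_B\le4c_0^{-2}$, that is, $I(H)<\infty$.

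(c) Finiteness of $I(H)$ follows from \eqref{Layer}, and coboundaries clearly have $\varsigma=0$. Suppose that $\varsigma=0$, and keep the notation of (a). For $\delta'<\delta$,
$$(1-E_\delta)m^{\delta'}=\fm\big((1-E_\delta)w\big)+\fm(w^\delta).$$
Letting $\delta'\to0$ shows that the right side vanishes. Apply to it the bounded multiplier $q_\delta=(1-|\lambda|^2)^{-1/2}\one_{\{|\xi|>\delta\}}$. Since $\cL w^\delta=\lambda(D)w^\delta$, formulas \eqref{Mart} and \eqref{Deco} give
$$\|w^\delta\|_2=\|\fm(q_\delta(D)w^\delta)\|_2=\|\fm(q_\delta(D)w)\|_2\le C\nn{q_\delta(D)V}_k .$$
We have $q_\delta\le C\max(1,|\xi|^{-1})$ and $q_\delta(0)=0$. As $\gamma>1$, \eqref{Layer} yields
$$\|(1+|D|)^kq_\delta(D)B\|_2\le C\big(|B|_k+[B]_\gamma\big)$$
for all $B$, uniformly in $\delta$. By Lemma \ref{LmRed}, $\|w^\delta\|_2$ is therefore bounded. The increments of $w^\delta$ in $\delta$ are orthogonal, so $w^\delta$ converges in $L^2$ to some $w^0$. Then $V=(1-\cL)(w+w^0)$ and $\fm(w+w^0)=0$. By \eqref{Mart}, $V$ is an $L^2$ coboundary, and hence so is $H$. \qed

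\section{Deviations of ergodic averages}\label{ScDev}
We continue to assume that the base is hyperbolic and $\tau$ is Diophantine. By Proposition \ref{PrAnosov}, this includes every nondegenerate cocycle over an Anosov diffeomorphism of a nilmanifold, with any Gibbs measure. Observables $H$ are real, sufficiently smooth and of zero mean.

\subsection{Mixing and deviations}
By \cite[Lemmas 8.1 and 8.2]{DDKN}, the partial sums of a centered stationary sequence with correlations $O(n^{-\gamma})$ are almost surely $o(N^{\alpha+\eps})$ for all $\eps>0$, where $\alpha=\max(1/2,1-\gamma/2)$. Theorem \ref{ThMain} therefore has the following consequence.

\begin{corollary}
If $G$ is $\gamma$-ergodic, then $S_N(H)=o(N^{\alpha+\eps})$ almost surely, for all $\eps>0$.
\end{corollary}

In \cite[\S8.3]{DDKN}, the bounds of this form deduced from Theorem 6.4 of that paper are conditional on the double Edgeworth expansion.

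\subsection{Examples and open questions}

\begin{corollary}\label{CrMixFib}
Suppose that $|\nu(B_1\cdot U_tB_2)-\nu(B_1)\nu(B_2)|\le\psi(t)\|B_1\|_{C^k}\|B_2\|_{C^k}$ for some $k$ and some $\psi\in L^1(\R^d)$.

(a) $F$ is mixing of every order with rate $N^{-d/2}$.

(b) If $d\ge3$, or if $d=2$ and $v\ne0$, then $S_N(H)/\sqrt N$ converges to a normal law.

(c) If $d\ge3$, the limiting variance vanishes if and only if $H$ is an $L^2$ coboundary.

(d) Let $d\le2$, $v=0$ and $\int|t|^2\psi(t)\,dt<\infty$. Then $S_N(H)/\sqrt N$ converges to a (possibly degenerate) normal law if and only if $\int_{\R^d}\nu(\bar H\cdot U_t\bar H)\,dt=0$.
\end{corollary}

\begin{proof}
If $\nu(B)=0$, then $\sigma_B$ has a continuous density bounded by $C\|B\|_{C^k}^2$. So $G$ is $d/2$-ergodic, and (a) and (c) follow from Theorems \ref{ThMain} and \ref{ThCLT}(c). In (b) the function $(|\xi\cdot v|+|\xi|^2)^{-1}$ is locally integrable, so $I(H)<\infty$. In (d) the density of $\sigma_{\bar H}$ is nonnegative and $C^2$, and its value at $0$ is a positive multiple of the stated integral. If this value is zero, the density is $O(|\xi|^2)$ and $I(H)<\infty$. Otherwise $I(H)=\infty$.
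\end{proof}

Part (a) is proved in \cite[Theorem 4.14]{DDKN} for zero drift and fibers with quantitative mixing of the same order. The Central Limit Theorems of \cite{DDKN,DDKN2} assume that the fiber is exponentially mixing of all orders. Those results allow more general bases, whereas here only double mixing of the fiber is used. Part (c) was left open for $d=3,4$ and $v=0$ in \cite[Remark 5.6]{DDKN}, and the sufficiency in (d) was anticipated in \cite[\S1.1]{DDKN3}.

\begin{example}
Let $G$ be the product of an exponentially mixing flow and a Diophantine linear flow on a torus. It is not weakly mixing. For smooth $B$ of zero mean, $\sigma_B$ is the sum of a measure with bounded density and an atomic measure whose mass on $[-r,r]$ decays faster than any power of $r$. Thus $G$ is $1/2$-ergodic, and $F$ is mixing of every order with rate $N^{-1/2}$. Suppose that $v=0$ and that $B$ is a real function on the first factor with positive asymptotic variance. Then \eqref{Asymp} shows that $\sqrt N\,\zeta(B\cdot B\circ F^N)$ has a positive limit, so this rate is exact.
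\end{example}

Two problems are not settled here.

(a) For $v\ne0$, Theorem \ref{ThMain} decides whether $F$ is polynomially mixing, but it does not identify the best exponent. That exponent also depends on the mixing of $G$ in the direction $v$, see \cite[Theorem 4.1]{DDKN}.

(b) Section \ref{ScShear} applies to general bases, but our proofs of multiple mixing and of the limit theorems use uniform hyperbolicity. It would be of interest to extend them to Young towers.

\appendix
\section{High frequency bounds for subshifts of finite type}\label{ApDol}
We prove Proposition \ref{PrScalar}(b) by a version of the approximate eigenfunction argument of \cite{Dol98}.

Let $|\xi|\ge r_0$ and $R=\jx$. Suppose that $\pi$ is at most $\ell_0$-to-one, and fix a multiple $\ell$ of $\ell_0!$ with $\ell r_0\ge1$. The preimages of a point fixed by $f^n$ are fixed by $f^{\ell n}$. So the Diophantine condition at the frequency $\ell\xi$ provides points $p,q$ of the subshift with a common period $n\le CR^a$ and
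$$\big|e^{-i\xi\cdot\tau_n(p)}-e^{-i\xi\cdot\tau_n(q)}\big|\ge\delta:=cR^{-a}.$$

We use two standard facts. First, by \cite[Proposition 2.1]{PP90},
\begin{equation}\label{LY}
\Lip(L_\xi^jA)\le C_0R\|A\|_\infty+\theta^j\Lip A .
\end{equation}
So all powers of $L_\xi$ have norm at most $3/2$ for $\|A\|_\xi=\max(\|A\|_\infty,\Lip A/(2C_0R))$. Second, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{Interp}
\|A\|_\infty\le C\mu(|A|)^\kappa\|A\|_\BAN^{1-\kappa}.
\end{equation}
Indeed, $|A|\ge\|A\|_\infty/2$ on a ball of radius $\|A\|_\infty/(2\|A\|_\BAN)$, and the Gibbs measure of a ball is at least a constant times a power of its radius.

Let $\|A_0\|_\xi\le1$ and $A_j=L_\xi^jA_0$, and put $V_j=A_{j+n}A_j^*$. Since $\|V_0\|_\BAN\le CR$, there is $m\le CR$, independent of $A_0$, with $\|L^mV_0-\mu(V_0)\|_\infty\le\delta/4$. Suppose that $\mu(|A_{m+n}|^2)\ge1-\eta$. The function $A_{j+1}\circ f$ is a conditional expectation of $e^{-i\xi\cdot\tau}A_j$. Therefore, for $j<m+n$,
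$$\mu\big(|e^{-i\xi\cdot\tau}A_j-A_{j+1}\circ f|^2\big)=\mu(|A_j|^2)-\mu(|A_{j+1}|^2)\le\eta,$$
and also $\mu(1-|A_m|^2)\le\eta$. By \eqref{Interp}, with $\eta'=CR\eta^{\kappa/2}$, we have everywhere
$$|e^{-i\xi\cdot\tau}A_j-A_{j+1}\circ f|\le\eta'\quad(j<m+n),\qquad1-|A_m|^2\le\eta' .$$
Hence $|V_{j+1}\circ f-V_j|\le2\eta'$ for $j<m$. Applying $L$ gives $|V_{j+1}-LV_j|\le2\eta'$, and so $|V_m-\mu(V_0)|\le2m\eta'+\delta/4$. On the other hand, following the orbit of $p$ for $n$ steps gives $|V_m(p)-e^{-i\xi\cdot\tau_n(p)}|\le(n+1)\eta'$, and similarly for $q$. Thus
$$\delta\le2(2m+n+1)\eta'+\delta/2 .$$
This is false for $\eta=c'R^{-b'}$, if $c'$ is small and $b'$ is large.

For this $\eta$ we conclude that $\mu(|A_{m+n}|)\le1-\eta/2$. For a suitable $m'\le CR$,
$$|A_{m+n+m'}|\le L^{m'}|A_{m+n}|\le1-\eta/2+CR\rho^{m'}\le1-\eta/4,$$
and $\Lip(A_{m+n+m'})/(2C_0R)\le3/4$ by \eqref{LY}. So $\|L_\xi^{m+n+m'}\|_\xi\le1-\eta/4$, with $m+n+m'\le CR^a$. Iterate this bound and return to the norm of $\BAN$, which costs a factor $CR$. This proves the claim with $b=a+b'$. \qed

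\section{The Diophantine condition for Anosov diffeomorphisms}\label{ApAnosov}
We prove Proposition \ref{PrAnosov} using the temporal distance function, as in \cite{Pl72,Dol98}. For nearby points $x,x'$ let $z=W^s_{loc}(x)\cap W^u_{loc}(x')$ and $z'=W^s_{loc}(x')\cap W^u_{loc}(x)$, and put
$$\Delta(x,x')=\sum_{j\in\Z}\big[\tau(f^jx)+\tau(f^jx')-\tau(f^jz)-\tau(f^jz')\big].$$
The series converges exponentially. The function $\Delta$ is H\"older and vanishes on the diagonal. Fix a small $\eps_0>0$.

We first show that for $\xi\ne0$ the function $\xi\cdot\Delta$ does not vanish identically on $\{\operatorname{dist}(x,x')\le\eps_0\}$. Suppose it does, and let $\phi=\xi\cdot\tau$. Consider the equations
$$u(x')-u(x)=\begin{cases}\sum_{j\ge0}[\phi(f^jx)-\phi(f^jx')],&x'\in W^s_{loc}(x),\\[2pt]
\sum_{j<0}[\phi(f^jx')-\phi(f^jx)],&x'\in W^u_{loc}(x).\end{cases}$$
The prescribed increments around the quadrilateral $x,z,x',z'$ add up to $\xi\cdot\Delta(x,x')=0$. By the local product structure, near each point there is a continuous solution $u$, unique up to a constant. These solutions glue to a function $u$ on the universal cover. If $\tilde f$ is a lift of $f$, then $u\circ\tilde f-u-\phi$ is constant along stable and unstable leaves, and hence constant. So the periods of $u$ define an $f^*$-invariant class in $H^1(X,\R)$, which is zero by assumption. Then $u$ descends to $X$, contradicting nondegeneracy.

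It follows that $\xi\mapsto\max_{\operatorname{dist}(x,x')\le\eps_0}|\xi\cdot\Delta(x,x')|$ is a norm, so it is at least $c_1|\xi|$ for some $c_1\in(0,1)$. Let $|\xi|\ge1$. Moving $x'$ towards $x$ along a geodesic, we find a pair with $|\xi\cdot\Delta(x,x')|=c_1/2$. By specification \cite{KH}, for each large even $n$ there is $p=f^{2n}p$ with $\operatorname{dist}(p,x)+\operatorname{dist}(f^np,x')\le C\rho^n$.

Let $z,z'$ now be the points associated with the pair $(p,f^np)$. Both $f^{-n/2}z$ and $f^{n/2}z$ are exponentially close to $f^{n/2}p$. The closing lemma gives $q_1=f^nq_1$ with
$$\tau_n(q_1)=\sum_{-n/2\le j<n/2}\tau(f^jz)+O(\rho^n).$$
In the same way $z'$ gives a point $q_2=f^nq_2$. Truncating the series for $\Delta(p,f^np)$ to $-n/2\le j<n/2$ and using H\"older continuity, we obtain
$$2\Delta(x,x')=[\tau_{2n}(p)-\tau_{2n}(q_1)]+[\tau_{2n}(p)-\tau_{2n}(q_2)]+O(\rho^n).$$
Take $n$ to be a large multiple of $\ln(2+|\xi|)$, rounded to an even integer. Since $|2\xi\cdot\Delta(x,x')|=c_1$, for one of $j=1,2$ we have $|e^{i\xi\cdot\tau_{2n}(p)}-e^{i\xi\cdot\tau_{2n}(q_j)}|\ge c_1/8$. Thus $\tau$ is Diophantine. \qed

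\end{document}
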